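\documentclass[10pt]{article}

\usepackage[margin=1.12in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\setlist[enumerate]{leftmargin=2.1em,itemsep=0.15em,topsep=0.25em,label=\textup{(\alph*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\STAB}{STAB}
\newcommand{\bI}{\mathbf I}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title{Extending the local fractional Brooks theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
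Given a graph $G$ and demands $f:V(G)\to[0,1]$, an $f$-coloring of $G$ is a random independent set that contains each vertex $v$ with probability at least $f(v)$. Kelly and Postle showed that if $f(v)\le 1/(d(v)+1/2)$ for all $v$, then only cliques can prevent an $f$-coloring. We extend their theorem to demands $f(v)\le1/(d(v)+\eta)$ for every $\eta>0$: each minimal obstruction is the closed neighborhood of fewer than $1/\eta$ vertices, and its independence number is bounded in terms of $\eta$. Hence $f$-colorability can be decided in polynomial time for every fixed $\eta>0$. We also prove that the problem is NP-hard for $\eta=0$, and that for $\eta<2/9$ the obstructions cannot be detected by comparing total demand with independence number.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A classical theme of graph theory is to find independent sets and colorings using only the degrees of a graph. Fractional coloring with local demands treats both tasks at once. A \emph{demand function} for a graph $G$ is a map $f:V(G)\to[0,1]$. We say that $G$ is \emph{$f$-colorable} if there is a random independent set $\bI$ of $G$ with
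\[
        \PP(v\in\bI)\ge f(v)\qquad\text{for all }v\in V(G).
\]
The fractional chromatic number $\chi^*(G)$ is the least $r$ for which the constant demand $1/r$ can be met. By linear programming duality, $G$ is $f$-colorable if and only if, for every choice of non-negative vertex weights $w$, it has an independent set of weight at least $\sum_v w(v)f(v)$.

Non-constant demands were introduced by Dvo\v r\'ak--Sereni--Volec~\cite{DSV}, and Kelly--Postle~\cite{KP} developed them into a general theory. Its starting point is that the demands $1/(d(v)+1)$ can always be met. This strengthens the bound of Caro~\cite{Caro} and Wei~\cite{Wei} on the independence number, and in weighted form it is due to Sakai--Togasaki--Yamazaki~\cite{STY}. Much larger demands are possible when neighborhoods are sparse; for recent work in this direction, see Martinsson--Steiner~\cite{MS}, Davies~\cite{Davies}, and Davies--Dhawan--Methuku--Nguyen--Seo~\cite{DDMNS}.

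Here we consider arbitrary graphs. Brooks' theorem~\cite{Brooks} lowers the greedy bound on the chromatic number from $\Delta+1$ to $\Delta$, with cliques and odd cycles as the only exceptions. The corresponding range of demands lies between $1/(d(v)+1)$ and $1/d(v)$. For $\eta\ge0$, call $f$ \emph{$\eta$-bounded} if
\[
        f(v)\bigl(d_G(v)+\eta\bigr)\le1\qquad\text{for all }v\in V(G).
\]
Kelly and Postle covered half of this range with their local fractional Brooks theorem; see also~\cite{KPCaroWei} for its consequences for the independence number.

\begin{theorem}[{\cite[Theorem~1.3]{KPold}}]
\label{thm:KP}
Let $f$ be a $\frac12$-bounded demand function for a graph $G$. If $\sum_{v\in K}f(v)\le1$ for every clique $K$, then $G$ is $f$-colorable.
\end{theorem}

The $5$-cycle shows that cliques are not the only exceptions once $\eta<1/2$. Kelly and Postle raised the problem of extending Theorem~\ref{thm:KP} past this point; see~\cite[Conjecture~1.5]{KPold}. We address it in the following form, whose wording is ours. An \emph{obstruction} is an induced subgraph of $G$ that is not $f$-colorable, although all of its proper induced subgraphs are. A subgraph $H$ is \emph{dangerous} if $\sum_{v\in V(H)}f(v)>\alpha(H)$, in which case it is clearly not $f$-colorable. Theorem~\ref{thm:KP} says that for $\eta=1/2$ every obstruction is dangerous and has independence number one.

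\begin{question}
\label{q:main}
For which $\eta\ge0$ do the obstructions for $\eta$-bounded demands have bounded independence number? Is it enough, for every $\eta>0$, to exclude dangerous subgraphs?
\end{question}

To our knowledge, no such bound was known for any $\eta<1/2$. Our main result provides one for every $\eta>0$, and it also says where the obstructions lie.

\begin{theorem}
\label{thm:main}
Let $\eta>0$, let $f$ be an $\eta$-bounded demand function for a graph $G$, and let $H$ be an obstruction. Then the following hold.
\begin{enumerate}
\item There is an independent set $I\subseteq V(H)$ with $|I|<1/\eta$ such that the edges of $G$ meeting $I$ form a spanning tree of $H$. In particular, $V(H)$ is the closed neighborhood of $I$ in $G$.
\item $\sum_{v\in V(H)}f(v)<1/\eta$.
\item $\alpha(H)<4/\eta^2+10/\eta$.
\end{enumerate}
\end{theorem}

If $0\le\eta<1/j$, then the cycle $C_{2j+1}$ with constant demand $1/(2+\eta)$ is an obstruction. Its independence number is $j$, and any independent set whose incident edges form a spanning tree has size $j$. So the bound in (a) is best possible for every $\eta\in(0,1)$, and the answer to the first part of Question~\ref{q:main} is: exactly for $\eta>0$. Part~(a) also gives a short new proof of Theorem~\ref{thm:KP}, and parts (a) and (c) together yield an algorithm.

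\begin{corollary}
\label{cor:algorithm}
For every fixed $\eta>0$, one can decide in polynomial time whether a graph with a rational $\eta$-bounded demand function $f$ is $f$-colorable.
\end{corollary}

Our second theorem shows that this breaks down at $\eta=0$, in contrast with Brooks' theorem. It also answers the second part of Question~\ref{q:main} in the negative.

\begin{theorem}
\label{thm:limits}
\leavevmode
\begin{enumerate}
\item It is NP-hard to decide whether a graph with rational demands $f(v)\le1/d(v)$ is $f$-colorable.
\item For every $0\le\eta<2/9$ there are graphs $G$ of arbitrarily large minimum degree, with $\eta$-bounded demand functions $f$, such that $G$ is not $f$-colorable, every proper subgraph of $G$ is $f$-colorable, and no subgraph of $G$ is dangerous.
\end{enumerate}
\end{theorem}

Two quantitative points remain open. We do not know whether the bound in Theorem~\ref{thm:main}(c) can be lowered to $1/\eta$. Nor do we determine for which $\eta\in[2/9,1/2)$ it suffices to exclude dangerous subgraphs.

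The proof of Theorem~\ref{thm:main} is polyhedral and has two steps. In the first, we scale down the demands on an obstruction $H$ until they reach a facet of its stable set polytope. They are then the marginals of a random maximum-weight independent set, for suitable positive weights. The edges meeting any such set form a connected spanning subgraph of $H$, so there are at least $|V(H)|-1$ of them. The degree condition makes their expected number less than $|V(H)|$. Comparing the two bounds gives (a) and (b). Counting the edges that leave a maximum independent set is an old device, used for instance by Fajtlowicz~\cite{Fajtlowicz}, and arguments that decompose a facet inequality go back to Chv\'atal~\cite{Chvatal}.

The second step is needed because the weights may be unequal, as they are in the examples for Theorem~\ref{thm:limits}(b). The graph $H$ could then contain a large independent set of light vertices although all of its maximum-weight independent sets are small. We exclude this by showing that the weights and the demands both change little across the edges of $H$. This gives (c).

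\medskip

Section~\ref{sec:preliminaries} introduces notation and proves two lemmas about facets. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and derives Corollary~\ref{cor:algorithm} and Theorem~\ref{thm:KP}. Section~\ref{sec:constructions} contains the construction behind Theorem~\ref{thm:limits}.

\section{Preliminaries}
\label{sec:preliminaries}

All graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of a vertex $v$, and put $N[S]\coloneqq\bigcup_{v\in S}N[v]$. A subscript indicates the graph when necessary. For a real function $g$ on the vertices, let $g(S)\coloneqq\sum_{v\in S}g(v)$. Subgraphs inherit demands by restriction.

The \emph{stable set polytope} $\STAB(H)$ is the convex hull of the indicator vectors of the independent sets of $H$. It is full-dimensional, and it is closed under decreasing coordinates within the non-negative orthant. Hence $H$ is $f$-colorable if and only if $f\in\STAB(H)$, and in that case the demands can be met with equality. For the same reason, $\STAB(H)$ is described by the inequalities $z(v)\ge0$ together with facet inequalities of the form $w\cdot z\le1$, where $w\ge0$.

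Call $w:V(H)\to(0,\infty)$ a \emph{facet weighting} of $H$ if $w\cdot z\le1$ defines a facet of $\STAB(H)$. An independent set $I$ is \emph{tight} if $w(I)=1$. Tight sets have maximum weight. Since all weights are positive, every tight set $I$ satisfies $N_H[I]=V(H)$.

\begin{lemma}
\label{lem:facet}
Let $H$ be an obstruction for a demand function $f$. Then there are a facet weighting $w$ of $H$, a number $\lambda\in(0,1)$, and a random tight set $\bI$ such that
\[
        \PP(v\in\bI)=\lambda f(v)\qquad\text{for all }v\in V(H).
\]
\end{lemma}

\begin{proof}
Among the facet inequalities $w\cdot z\le1$ of $\STAB(H)$, choose one that maximizes $w\cdot f$, and put $\lambda\coloneqq1/(w\cdot f)$. Since $f\notin\STAB(H)$, we have $\lambda<1$. If $w(v)=0$ for some $v$, then the same inequality shows that $H-v$ is not $f$-colorable, contrary to minimality. So $w$ is a facet weighting. By the choice of $w$, the vector $\lambda f$ belongs to $\STAB(H)$ and lies on the facet defined by $w$. It is therefore a convex combination of indicator vectors of tight sets.
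\end{proof}

For an independent set $I$ of $H$, let $B_I$ be the spanning subgraph of $H$ formed by the edges with an end in $I$. It has exactly $\sum_{x\in I}d_H(x)$ edges.

\begin{lemma}
\label{lem:connected}
Let $w$ be a facet weighting of $H$ and let $I$ be tight. Then $B_I$ is connected. In particular,
\[
        \sum_{x\in I}d_H(x)\ge|V(H)|-1,
\]
with equality if and only if $B_I$ is a tree.
\end{lemma}

\begin{proof}
Suppose that $V(H)$ has a partition into non-empty sets $V_1,V_2$ with no edge of $B_I$ between them. Let $J$ be any independent set. No vertex of $I\cap V_2$ has a neighbor in $V_1$, so $(J\cap V_1)\cup(I\cap V_2)$ is independent. As $I$ has maximum weight, it follows that $w(J\cap V_1)\le w(I\cap V_1)$. Likewise, $w(J\cap V_2)\le w(I\cap V_2)$. If $J$ is tight, then both inequalities are equalities. Thus every point $z$ of the facet satisfies
\[
        \sum_{v\in V_i}w(v)z(v)=w(I\cap V_i)\qquad\text{for }i=1,2.
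\]
These two equations are linearly independent because $w>0$. So the facet has dimension at most $|V(H)|-2$, a contradiction.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

We first combine the two lemmas to locate an obstruction and bound its total demand. We then show that bounded total demand forces bounded independence number. The last subsection completes the proof and derives the consequences.

\subsection{Locating an obstruction}

The following statement allows $\eta=0$ as well.

\begin{proposition}
\label{prop:locate}
Let $\eta\ge0$, let $f$ be an $\eta$-bounded demand function for $G$, and let $H$ be an obstruction. Then $\eta f(V(H))<1$. Moreover, $H$ has an independent set $I$ with $\eta|I|<1$ such that the edges of $G$ meeting $I$ form a spanning tree of $H$.
\end{proposition}

\begin{proof}
Put $n\coloneqq|V(H)|$. Since $f\le1$, we have $n\ge2$. Take $w$, $\lambda$ and $\bI$ from Lemma~\ref{lem:facet}. Lemma~\ref{lem:connected} gives
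\[
        \sum_{v\in V(H)}f(v)d_H(v)
        =\frac1\lambda\,\EE\sum_{x\in\bI}d_H(x)
        \ge\frac{n-1}{\lambda}>n-1.
\]
On the other hand, $f(v)(d_H(v)+\eta)\le1$ for every $v\in V(H)$. Summing over $v$ yields $\eta f(V(H))<1$.

Next we use the degrees in $G$. We have
\[
        \EE\sum_{x\in\bI}\bigl(d_G(x)+\eta\bigr)
        =\lambda\sum_{v\in V(H)}f(v)\bigl(d_G(v)+\eta\bigr)\le\lambda n<n.
\]
Together with Lemma~\ref{lem:connected}, this shows that some tight set $I$ satisfies
\[
        n-1\le\sum_{x\in I}d_H(x)\le\sum_{x\in I}d_G(x)<n-\eta|I|.
\]
Hence $\eta|I|<1$. Both sums are integers, so both equal $n-1$. Therefore no vertex of $I$ has a neighbor outside $H$, and $B_I$ is a tree.
\end{proof}

\subsection{Bounding the independence number}

In this subsection, all degrees and neighborhoods are taken in $H$.

\begin{proposition}
\label{prop:alpha}
Let $w$ be a facet weighting of $H$, let $\bI$ be a random tight set, and put $p(v)\coloneqq\PP(v\in\bI)$ and $m\coloneqq p(V(H))$. If $p(v)d(v)\le1$ for every $v\in V(H)$, then
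\[
        \alpha(H)\le4m^2+10m.
\]
\end{proposition}

\begin{proof}
For each vertex $v$, define
\[
        c(v)\coloneqq\EE\bigl(|N[v]\cap\bI|-1\bigr)=p(N[v])-1
        \qquad\text{and}\qquad
        \delta(v)\coloneqq1-p(v)d(v).
\]
We have $c(v)\ge0$ because every tight set meets $N[v]$, and $\delta(v)\ge0$ by hypothesis. Adding the two definitions gives
\begin{equation}
\label{eq:local}
        c(v)+\delta(v)-p(v)=\sum_{u\in N(v)}\bigl(p(u)-p(v)\bigr).
\end{equation}
The right-hand sides sum to zero over all $v$, so
\begin{equation}
\label{eq:total}
        \sum_{v\in V(H)}\bigl(c(v)+\delta(v)\bigr)=m.
\end{equation}
Let $N^+(v)\coloneqq\{x\in N(v):w(x)>w(v)\}$ be the set of heavier neighbors of $v$. Fix an independent set $S$ of $H$.

\begin{claim}
\label{claim:hall}
We have $|S|\le m+\sum_{s\in S}p(N^+(s))$.
\end{claim}

\begin{proof}
Let $I$ be tight, and put $S_0\coloneqq\{s\in S:N^+(s)\cap I=\varnothing\}$. We show that the sets $N[s]\cap I$, for $s\in S_0$, satisfy Hall's condition.

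Suppose not, and take a minimal $T\subseteq S_0$ with $|N[T]\cap I|<|T|$. Fix $s_0\in T$. By minimality and Hall's theorem, the sets $N[s]\cap I$ with $s\in T\setminus\{s_0\}$ have distinct representatives. These $|T|-1$ representatives make up all of $N[T]\cap I$. By the definition of $S_0$, the representative chosen for $s$ has weight at most $w(s)$. Hence
\[
        w(N[T]\cap I)\le w(T)-w(s_0)<w(T).
\]
Then the independent set $(I\setminus N[T])\cup T$ is heavier than $I$, a contradiction.

It follows that $|S_0|\le|I|$, and so $|S|\le|I|+\sum_{s\in S}|N^+(s)\cap I|$. Taking $I=\bI$ and passing to expectations proves the claim.
\end{proof}

\begin{claim}
\label{claim:weights}
We have $\sum_{v\in V(H)}|N^+(v)|\,p(v)\le2m$.
\end{claim}

\begin{proof}
Let $L(x)\coloneqq\{v\in N(x):w(v)<w(x)\}$. We check that every tight set $I$ satisfies
\[
        |L(x)\cap I|\le2\bigl(|N[x]\cap I|-1\bigr).
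\]
This is clear if $|N[x]\cap I|\ge2$. Otherwise $N[x]\cap I$ consists of a single vertex. That vertex is not in $L(x)$, since otherwise exchanging it for $x$ would increase the weight of $I$. So both sides are zero.

Taking expectations gives $p(L(x))\le2c(x)$. The sum in the claim equals $\sum_xp(L(x))$, which is at most $2m$ by \eqref{eq:total}.
\end{proof}

Claim~\ref{claim:hall} involves the value of $p$ at the heavier end of an edge, whereas Claim~\ref{claim:weights} controls its value at the lighter end. It remains to treat the edges on which the first value is much larger than the second. Put
\[
        U(v)\coloneqq\{x\in N(v):p(x)>2p(v)\}.
\]

\begin{claim}
\label{claim:demands}
We have $\sum_{v\in V(H)}p(U(v))^2\le4m^2$.
\end{claim}

\begin{proof}
Let $g(v)\coloneqq p(\{u\in V(H):p(u)>p(v)\})$, so that $0\le g(v)\le m$. Multiply \eqref{eq:local} by $g(v)$, sum over $v$, and apply \eqref{eq:total}. This gives
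\begin{equation}
\label{eq:energy}
        \sum_{uv\in E(H)}\bigl(g(v)-g(u)\bigr)\bigl(p(u)-p(v)\bigr)
        =\sum_{v\in V(H)}g(v)\bigl(c(v)+\delta(v)-p(v)\bigr)\le m^2,
\end{equation}
where each edge appears once on the left. Every term on the left is non-negative, because $g$ is a non-increasing function of $p$.

Fix $v$, and list $U(v)$ as $x_1,\dots,x_k$ with $p(x_1)\le\dots\le p(x_k)$. For each $i$,
\[
        g(v)-g(x_i)=p\bigl(\{u:p(v)<p(u)\le p(x_i)\}\bigr)\ge\sum_{j\le i}p(x_j)
        \qquad\text{and}\qquad
        p(x_i)-p(v)\ge\frac{p(x_i)}2.
\]
Hence the edges $vx_1,\dots,vx_k$ contribute at least
\[
        \frac12\sum_{1\le j\le i\le k}p(x_i)p(x_j)\ge\frac14\,p(U(v))^2
\]
to the left-hand side of \eqref{eq:energy}. An edge is used in this way only for its end with the smaller value of $p$. Summing over $v$ proves the claim.
\end{proof}

For every $s\in S$, each vertex $x\in N^+(s)\setminus U(s)$ has $p(x)\le2p(s)$. Therefore
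\[
        p(N^+(s))\le2|N^+(s)|\,p(s)+p(U(s)).
\]
The three claims and the Cauchy--Schwarz inequality now give
\[
        |S|\le m+4m+\sum_{s\in S}p(U(s))
        \le5m+2m\sqrt{|S|}
        \le5m+2m^2+\frac{|S|}2.
\]
Thus $|S|\le4m^2+10m$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (a) and (b) are contained in Proposition~\ref{prop:locate}. For (c), take $w$, $\lambda$ and $\bI$ from Lemma~\ref{lem:facet}. The marginals $p=\lambda f$ satisfy $p(v)d_H(v)\le1$, and $m=\lambda f(V(H))<1/\eta$ by (b). Proposition~\ref{prop:alpha} gives $\alpha(H)<4/\eta^2+10/\eta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:algorithm}]
Put $k\coloneqq\lfloor4/\eta^2+10/\eta\rfloor$. For each independent set $I$ of $G$ with $|I|<1/\eta$, test by exhaustive search whether $\alpha(G[N[I]])\le k$. If so, then $G[N[I]]$ has $O(|V(G)|^k)$ independent sets, and its $f$-colorability is decided by a linear program of polynomial size. If one of these subgraphs is not $f$-colorable, then neither is $G$. Conversely, if $G$ is not $f$-colorable, then it contains an obstruction, which is among the tested subgraphs by Theorem~\ref{thm:main}.
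\end{proof}

We have not used Theorem~\ref{thm:KP} so far, and we now deduce it.

\begin{proof}[Proof of Theorem~\ref{thm:KP}]
Take a counterexample $(G,f)$ with $n\coloneqq|V(G)|$ minimum. Then $G$ is itself an obstruction and $n\ge2$. By Theorem~\ref{thm:main}(a) with $\eta=1/2$, some vertex $x$ is adjacent to all other vertices. In particular, $f(x)\le1/(n-\frac12)<1$.

Define $f'\coloneqq f/(1-f(x))$ on $G-x$. Every clique $K$ of $G-x$ satisfies $f'(K)\le1$, because $K\cup\{x\}$ is a clique of $G$. Also, for every $v\ne x$,
\[
        f'(v)\bigl(d_{G-x}(v)+\tfrac12\bigr)
        \le\frac{1-1/(d_G(v)+\frac12)}{1-1/(n-\frac12)}\le1.
\]
By minimality, $G-x$ is $f'$-colorable. Take the set $\{x\}$ with probability $f(x)$, and otherwise use an $f'$-coloring of $G-x$. This is an $f$-coloring of $G$, a contradiction.
\end{proof}

\section{Constructions}
\label{sec:constructions}

Both parts of Theorem~\ref{thm:limits} come from one construction, which encodes the fractional chromatic number of an arbitrary graph.

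\subsection{Encoding an arbitrary graph}

Let $F$ be a graph with vertices $a_1,\dots,a_q$, where $q\ge2$, and let $t$ be a positive integer. Form $G(F,t)$ by adding to $F$ disjoint cliques $A_1,\dots,A_q$ of size $t$ and one further vertex $y$, and joining every vertex of $A_i$ to both $a_i$ and $y$. The vertices of $A_i$ have degree $t+1$, the vertex $y$ has degree $qt$, and $a_i$ has degree less than $t+q$. The graph $G(K_3,1)$ is a familiar seven-vertex graph with a non-constant facet weighting; see Lipt\'ak--Lov\'asz~\cite{LL}.

Given $\eta\ge0$ and $r\ge2$, put
\[
        \sigma\coloneqq\frac{t}{t+1+\eta},\qquad
        \gamma\coloneqq\frac1{qt+\eta},\qquad
        b\coloneqq1-\sigma-\gamma,\qquad
        \rho\coloneqq1-\gamma-qb.
\]
Note that $b\ge0$, since $qt\ge t+1$. Define demands by
\[
        f(u)\coloneqq\frac\sigma t\quad\text{for }u\in A_1\cup\dots\cup A_q,
        \qquad f(y)\coloneqq\gamma,
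        \qquad f(a_i)\coloneqq b+\frac\gamma r.
\]
We shall choose the parameters so that
\begin{equation}
\label{eq:parameters}
        \rho\ge\frac12
        \qquad\text{and}\qquad
        \Bigl(b+\frac\gamma r\Bigr)(t+q+\eta)\le1.
\end{equation}

\begin{lemma}
\label{lem:encoding}
If \eqref{eq:parameters} holds, then $f$ is $\eta$-bounded, and $G(F,t)$ is $f$-colorable if and only if $\chi^*(F)\le r$.
\end{lemma}

\begin{proof}
The first assertion follows from the degrees listed above. Suppose that $\bI$ is a random independent set of $G(F,t)$ with marginals exactly $f$. With probability $\sigma$ it meets the clique $A_i$, and it then contains neither $y$ nor $a_i$. Hence
\[
        \PP(y\in\bI\text{ and }a_i\in\bI)\ge f(y)+f(a_i)-(1-\sigma)=\frac\gamma r.
\]
Conditioned on $y\in\bI$, the set $\bI\cap V(F)$ therefore contains each $a_i$ with probability at least $1/r$. So $\chi^*(F)\le r$.

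Conversely, let $\mathbf J$ be a random independent set of $F$ that contains each vertex with probability at least $1/r$. Choose an independent set of $G(F,t)$ as follows.
\begin{enumerate}[label=\textup{(\roman*)}]
\item With probability $\gamma$, take $\{y\}\cup\mathbf J$.
\item For each $i$, with probability $b$, take $a_i$ and a uniformly random vertex from each $A_j$ with $j\ne i$.
\item With the remaining probability $\rho$, take a uniformly random vertex from each $A_j$.
\end{enumerate}
The vertex $y$ is chosen with probability $\gamma$, each $a_i$ with probability at least $b+\gamma/r$, and each vertex of $A_j$ with probability $(1-\gamma-b)/t=\sigma/t$. Thus all demands are met.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:limits}}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(a)]
By a theorem of Gr\"otschel, Lov\'asz and Schrijver~\cite{GLS}, it is NP-hard to decide whether $\chi^*(F)\le r$ for a given graph $F$ and rational number $r$. Instances with $r<2$ or with fewer than two vertices are trivial. For the others, take $\eta=0$ and $t=2q^2$. Then
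\[
        1-\rho\le q(b+\gamma)=\frac q{t+1}\le\frac12
        \qquad\text{and}\qquad
        \Bigl(b+\frac\gamma r\Bigr)(t+q)
        \le\Bigl(\frac1t-\frac1{2qt}\Bigr)(t+q)=1-\frac1{4q^2}.
\]
So \eqref{eq:parameters} holds, and Lemma~\ref{lem:encoding} gives a polynomial-time reduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(b)]
Since $\eta<2/9$, we can choose $r\in[2,3)$ with $\eta<\frac13(1-\frac1r)$. Let $G\coloneqq G(K_3,t)$, which has minimum degree $t+1$. As $t\to\infty$, we have $\rho\to1$ and
\[
        \Bigl(b+\frac\gamma r\Bigr)(t+3+\eta)\to1+\eta-\frac13\Bigl(1-\frac1r\Bigr)<1.
\]
So \eqref{eq:parameters} holds for all large $t$. Since $\chi^*(K_3)=3>r$, Lemma~\ref{lem:encoding} shows that $G$ is not $f$-colorable.

\begin{claim}
\label{claim:critical}
For every edge $e$ of $G$, the graph $G-e$ is $f$-colorable.
\end{claim}

\begin{proof}
By symmetry, we may assume that $e$ is one of $a_1a_2$, $a_1u$, $yu$ and $uu'$, where $u,u'\in A_1$. Use the distribution (i)--(iii) from Lemma~\ref{lem:encoding}, with $\mathbf J$ equal to $\{a_2\}$ or $\{a_3\}$, each with probability $1/2$. As $r\ge2$, this meets all demands except that of $a_1$, which lacks at most $\gamma/2$. Each vertex of $A_1$ is chosen in case (iii) with total probability $\rho/t\ge\gamma$.

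If $e=a_1a_2$, add $a_1$ to the set $\{y,a_2\}$. If $e=a_1u$, add $a_1$ to every set of type (iii) that contains $u$. In both cases all demands are now met.

If $e=yu$, add $u$ to every set of type (i). If $e=uu'$, add $u$ to every set of type (iii) that contains $u'$. In both cases $u$ gains a surplus of at least $\gamma$. Now replace $u$ by $a_1$ on an event of probability $\gamma$ on which case (iii) originally selected $u$. This meets all demands.
\end{proof}

Since $G$ has no isolated vertices, Claim~\ref{claim:critical} shows that every proper subgraph of $G$ is $f$-colorable, and hence is not dangerous. Finally, $G$ itself is not dangerous, because
\[
        f(V(G))=3\Bigl(1-\gamma+\frac\gamma r\Bigr)+\gamma\le3-\frac\gamma2<3\le\alpha(G).\qedhere
\]
\end{proof}

\begin{remark*}
In view of Brooks' theorem, one might expect the exceptions to be cliques and \emph{clique blowups} of odd cycles or wheels, in which each vertex is replaced by a clique. The graphs $G(K_3,t)$ rule this out for $\eta<2/9$. They contain an induced $K_{1,3}$, which no clique blowup of a cycle does, and they have no vertex adjacent to all others, which every clique blowup of a wheel does.

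Such a list is incomplete even for $\eta=1/4$. Replace two disjoint edges of $K_4$ by paths of length three, and let $f(v)=1/(d(v)+\frac14)$. The resulting graph has independence number $3$ and total demand $\frac{16}{13}+\frac{16}9>3$, so it is not $f$-colorable. However, it is triangle-free, every edge has total demand at most $\frac89$, and each of its odd cycles is a $5$-cycle of total demand $\frac{12}{13}+\frac89<2$.
\end{remark*}

\begin{thebibliography}{99}
\small

\bibitem{Brooks}
R.~L. Brooks.
On colouring the nodes of a network.
\emph{Proc. Cambridge Philos. Soc.}, 37:194--197, 1941.

\bibitem{Caro}
Y.~Caro.
New results on the independence number.
Technical report, Tel Aviv University, 1979.

\bibitem{Chvatal}
V.~Chv\'atal.
On certain polytopes associated with graphs.
\emph{J. Combin. Theory Ser. B}, 18:138--154, 1975.

\bibitem{Davies}
E.~Davies.
Random independent sets and local sparsity.
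arXiv:2609.04654, 2026.

\bibitem{DDMNS}
E.~Davies, A.~Dhawan, A.~Methuku, H.~Nguyen, and J.~Seo.
Fractional colorings of $K_r$-free graphs with local demands.
arXiv:2611.04297, 2026.

\bibitem{DSV}
Z.~Dvo\v r\'ak, J.-S. Sereni, and J.~Volec.
Subcubic triangle-free graphs have fractional chromatic number at most $14/5$.
\emph{J. Lond. Math. Soc.}, 89:641--662, 2014.

\bibitem{Fajtlowicz}
S.~Fajtlowicz.
On the size of independent sets in graphs.
\emph{Congr. Numer.}, 21:269--274, 1978.

\bibitem{GLS}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
The ellipsoid method and its consequences in combinatorial optimization.
\emph{Combinatorica}, 1:169--197, 1981.

\bibitem{KPold}
T.~Kelly and L.~Postle.
Fractional coloring with local demands.
Earlier arXiv version of~\cite{KP}, arXiv:1811.11806.

\bibitem{KP}
T.~Kelly and L.~Postle.
Fractional coloring with local demands and applications to degree-sequence bounds on the independence number.
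\emph{J. Combin. Theory Ser. B}, 169:298--337, 2024.

\bibitem{KPCaroWei}
T.~Kelly and L.~Postle.
Improving the Caro--Wei bound and applications to Tur\'an stability.
arXiv:2407.17363, 2024.

\bibitem{LL}
L.~Lipt\'ak and L.~Lov\'asz.
Facets with fixed defect of the stable set polytope.
\emph{Math. Program.}, 88:33--44, 2000.

\bibitem{MS}
A.~Martinsson and R.~Steiner.
Random independent sets in triangle-free graphs.
\emph{Forum Math. Sigma}, 13:e156, 2025.

\bibitem{STY}
S.~Sakai, M.~Togasaki, and K.~Yamazaki.
A note on greedy algorithms for the maximum weighted independent set problem.
\emph{Discrete Appl. Math.}, 126:313--322, 2003.

\bibitem{Wei}
V.~K. Wei.
A lower bound on the stability number of a simple graph.
Technical memorandum, Bell Laboratories, 1981.

\end{thebibliography}

\end{document}
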